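\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\os}{\overline{S}}
\newcommand{\spn}{{\rm span}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cz}{\mathcal{Z}}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Generalized Mundlak Estimation without a Known Sufficient Statistic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Arkhangelsky and Imbens showed that group averages remove group-level confounding if treatments and covariates follow, within each group, an exponential family with a known sufficient statistic. We show that the data can take the place of this assumption, even when groups are small. If groups share a common support, a valid balancing score can be computed from the observed distribution with no exponential family assumed. For continuous covariates we find the sharp group size. Each statistic has an order $r$, which is at most its dimension and equals one for Mundlak's averages. With $2r+1$ units per group the statistic is identified among families of order at most $r$. With $2r+2$ units, any such family that reproduces the observed distribution of treatments and covariates gives a valid balancing score, with no restriction on the true within-group distributions. Neither number can be lowered, for any $r\ge1$. We also give a consistent rule for selecting among candidate scores.
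\end{abstract}

\noindent\textbf{Keywords}: fixed effects, balancing scores, sufficient statistics, mixtures, identification.

\section{Introduction}

One way to adjust for unobserved differences between groups is to condition on group averages. With a binary treatment $W_i$, covariates $X_i$ and potential outcomes $Y_i(0),Y_i(1)$, this strategy relies on
\begin{equation}\label{eq:unc}
W_i\ \indep\ \bigl(Y_i(0),Y_i(1)\bigr)\ \big|\ X_i,\os,
\end{equation}
where $\os$ is the average of a function $S(W_j,X_j)$ over the $n$ sampled members of unit $i$'s group. The choice $S=(W,X)$ gives the controls in the version of the fixed effect regression due to \citet{mundlak}. The main theorem of \citet[Theorem~1]{ai} derives (\ref{eq:unc}) from unconfoundedness within groups and one more assumption: in the group labelled $l$, the density of $(W_i,X_i)$ is
\begin{equation}\label{eq:exp}
h(w,x)\exp\bigl\{\eta(l)^\top S(w,x)+\eta_0(l)\bigr\},
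\end{equation}
and the researcher knows $S$. This assumption decides which comparisons across groups are allowed. Yet it concerns distributions from which we see only $n$ draws each, and those authors leave the choice of $S$ as an open question.

Our first contribution is to do without (\ref{eq:exp}). A function of $m$ units is a balancing score if and only if it balances the treatments and covariates of $m$ other units from the same group (Proposition~\ref{prop:iff}). This condition involves only observed variables. We use it to construct, from the observed distribution, a function $S^*$ whose average over the whole group satisfies (\ref{eq:unc}). Apart from the sampling and within-group unconfoundedness assumptions, this requires only that groups have a common support, which (\ref{eq:exp}) implies (Theorem~\ref{th:score}).

Our second contribution is to determine how large groups must be for nothing to be lost, at the level of identification, by not knowing $S$. For continuous covariates the answer depends on an integer $r\le\dim S$ that we call the order of $S$. If $n\ge2r+1$, then $S$ is identified among exponential families of order at most $r$. If $n\ge2r+2$, then (\ref{eq:exp}) need not be assumed at all, and neither does common support. It is enough that some model of the form (\ref{eq:exp}) reproduces the observed distribution of treatments and covariates (Theorem~\ref{th:main}). With one unit fewer, each statement fails, and observationally equivalent populations can have effects of opposite sign (Theorem~\ref{th:sharp}). For Mundlak's choice $r=1$, so four units per group are enough, however many covariates there are.

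Throughout, $n$ is fixed and the number of groups is large.

\section{Examples}\label{sec:ex}

We illustrate the results with one binary covariate and $S=(W,X)$. Let $p_{wx}>0$ be the probability of $(W_i,X_i)=(w,x)$ in a given group.

\subsection{Four Units per Group}

Put $\alpha=p_{11}p_{00}$ and $\beta=p_{10}p_{01}$. Model (\ref{eq:exp}) says that the odds ratio $\alpha/\beta$ is the same in all groups. We cannot estimate this ratio in any one group. But by the Cauchy--Schwarz inequality it is constant if and only if
\[
\E[\alpha\beta]^2=\E[\alpha^2]\,\E[\beta^2].
\]
Each expectation is the probability of a particular sequence of four observations. For instance, $\E[\alpha^2]$ is the probability of $(1,1),(0,0),(1,1),(0,0)$. So groups of four reveal whether the model holds.

\subsection{Three Units per Group}

Index groups by a number $t$ and let
\[
p_{11}=\frac{3+t}{12},\qquad p_{00}=\frac{3-t}{12},\qquad p_{10}=p_{01}=\frac14 .
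\]
Let $Y_i(0)=0$, and let $Y_i(1)$ be binary with conditional mean $X_i/(3+t)$. In one population $t=\pm1$ with equal probabilities. In another $t=-2,0,2$ with probabilities $1/8,3/4,1/8$. The odds ratio is $1-t^2/9$, so (\ref{eq:exp}) holds in the first population and fails in the second.

The probabilities of $(W_i,X_i,Y_i)$ are affine in $t$, and the two laws of $t$ share three moments. With $n=3$ the data therefore have the same distribution in both populations. Yet the average effects for units whose group contains both a treated and a control unit differ, by $3/800$.

\subsection{Related Literature}

Conditioning on a summary of the group goes back to \citet{mundlak} and, nonparametrically, to \citet{am}. Later work on the generalized Mundlak approach adds balancing weights \citep{bfk} and networks \citep{fwz}. Both papers keep the exponential family and take its statistic as given.

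Our thresholds are related to results on mixtures. \citet{vs} prove that a mixture with $k$ components is identified from groups of $2k-1$ among mixtures with at most $k$ components, and from groups of $2k$ among all finite mixtures. They also show that both numbers are sharp. Any $k$ densities with a common support form an exponential family with $k-1$ statistics, and our thresholds equal theirs when $r=k-1$. We allow any mixing distribution, and our lower bound starts from their device of mixing along a line segment.

\citet{sahani} identifies exponential-family latent models, within that class, from three conditionally independent observations, provided each one moves the natural parameter over an open set. This corresponds to order one in Theorem~\ref{th:main}(ii), although his observations need not be identically distributed and his maps need only be continuous and open. One step in our proof of that part adapts his Lemma~4. The preprint \citet{overlap} shows that four observations determine the mixing distribution under a completeness condition. Completeness also underlies the use of proxies for confounders \citep{mgt}. We do not assume it, and in our setting the mixing distribution is generally not identified: even without covariates, only $n$ moments of the group treatment rate are observed.

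Three other ideas that we use are classical. One is the link between predictive and parametric sufficiency in infinite exchangeable sequences \citep{flr}. Another, standard in truncated moment problems \citep{bf}, is that a square with zero mean restricts the support of every representing measure. The third is the functional equation of the Darmois--Koopman--Pitman theory \citep{bnp}, of which we need an almost-everywhere version.

\section{Identification, Estimation, and Inference}

Identification results are proved in Appendix~\ref{app:id}, and the selection result in Appendix~\ref{app:inf}.

\subsection{Setup}

Write $Z_i=(W_i,X_i)\in\cz=\{0,1\}\times\mathbb{X}$ and $Z_{j:k}=(Z_j,\dots,Z_k)$. Let $L$ be the label of a generic group. Covariates, labels and statistics take values in standard Borel spaces. We observe $Z_i$ and $Y_i=Y_i(W_i)$, and labels serve only to tell us which units belong together. We keep the first two assumptions of \citet{ai}.

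\begin{assumption}\label{as:samp}{\sc(Grouped sampling)}
The sample consists of $M$ independent and identically distributed groups of $n\ge2$ units. Given $L$, the vectors $(Z_i,Y_i(0),Y_i(1))$, $i=1,\dots,n$, are independent and identically distributed.
\end{assumption}

\begin{assumption}\label{as:unc}{\sc(Unconfoundedness within groups)}
$W_i\indep(Y_i(0),Y_i(1))\mid X_i,L$.
\end{assumption}

Let $P_l$ be the law of $Z_i$ given $L=l$. We call the observed law of $Z_{1:n}$ the \emph{design}. For a statistic $T$ of $Z_{1:n}$, define the propensity score $e(x,t)=\pr(W_1=1\mid X_1=x,T=t)$ and the overlap set $\mathbb{A}=\{(x,t):0<e(x,t)<1\}$. When outcomes are integrable and $\mathbb{A}$ has positive probability, the estimand is
\[
\tau_{\mathbb{A}}=\E\bigl[Y_1(1)-Y_1(0)\mid(X_1,T)\in\mathbb{A}\bigr].
\]

\subsection{Identification Results}

We first characterize the statistics that remove confounding. Following \citet{rr} and \citet{ai}, we call them balancing scores.

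\begin{prop}\label{prop:iff}{\sc(Balance is observable)}
Suppose Assumption~\ref{as:samp} holds, and let $T$ be a function of $Z_{1:m}$, $m\le n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $W_1\indep(Y_1(0),Y_1(1))\mid X_1,T$ for all potential outcomes that satisfy Assumptions \ref{as:samp} and \ref{as:unc};
\item[(b)] $W_1\indep L\mid X_1,T$.
\end{enumerate}
If $2m\le n$, both are equivalent to
\begin{enumerate}
\item[(c)] $W_1\indep Z_{m+1:2m}\mid X_1,T$.
\end{enumerate}
\end{prop}

Condition (c) checks a given score, and only one that uses at most half of the group. To construct a score that uses the whole group, we replace (\ref{eq:exp}) with one of its consequences.

\begin{assumption}\label{as:supp}{\sc(Common support)}
Each $P_l$ has a strictly positive density $f_l$ with respect to the marginal law $\nu$ of $Z_i$.
\end{assumption}

Fix $m\le n/2$, and let $B$ be the conditional distribution of $Z_{m+1:2m}$ given $Z_{1:m}$, viewed as a statistic of $Z_{1:m}$. Let $\mathcal{K}$ be a linear space of functions on $\cz$ that is known to contain the constants and the log-likelihood ratios $\log(f_l/f_{l'})$. Without prior knowledge, $\mathcal{K}$ consists of all measurable functions. Define
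\begin{equation}\label{eq:space}
\cs=\Bigl\{s\in\mathcal{K}:\ \textstyle\sum_{j=1}^m s(Z_j)\text{ is almost surely a function of }B\Bigr\}.
\end{equation}
This linear space is determined by the design. Let $S^*$ be a basis of $\cs$ if its dimension is finite. Otherwise let $S^*$ be a sequence in $\cs$ that is dense for convergence in $\nu$-probability. Put $\os^*=\frac1n\sum_{j=1}^nS^*(Z_j)$.

\begin{theorem}\label{th:score}{\sc(An identified balancing score)}
Under Assumptions \ref{as:samp}--\ref{as:supp},
\[
W_i\ \indep\ \bigl(Y_i(0),Y_i(1)\bigr)\ \big|\ X_i,\os^* .
\]
The same holds with $\os^*$ replaced by any statistic of $Z_{1:n}$ that determines it.
\end{theorem}

Taking $\mathcal{K}=\spn(1,S)$ gives Theorem~1 of \citet{ai}, for every $n$. With $\mathcal{K}$ unrestricted, the theorem uses no model. It is then useful to the extent that $\cs$ is small, since a large $\cs$ leaves little overlap. We therefore ask when a low-dimensional statistic can be recovered in full.

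\begin{definition}
A \emph{smooth exponential family} is a population of groups with Lebesgue densities (\ref{eq:exp}), where $\mathbb{X}\subseteq\mathbb{R}^p$ is open and connected, $h>0$ is measurable, and $S$ is finite-dimensional and continuously differentiable in $x$. The law of $\eta(L)$ is arbitrary. The family \emph{fits} if its law of $Z_{1:n}$ equals the design. The statistic $S$ is \emph{minimal} if $1$ and its components are linearly independent and $\eta(L)$ is not concentrated on an affine hyperplane.
\end{definition}

\begin{definition}
The \emph{order} of $S$ is the least $r\ge0$ for which there are $r$ points of $\cz$ with the following property: any linear combination of components of $S$ whose gradient in $x$ vanishes at these points is a function of $w$ alone.
\end{definition}

Any family can be rewritten with a minimal statistic, without raising the order. The order is at most the number of components of $S$ that depend on $x$, and is often much smaller. For every $p$, the order of $(W,X)$ is one and that of $(W,X,WX)$ is two. If $S$ consists of $W$ and the first $q$ powers of each covariate, its order is $q$.

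We can now state the main result.

\begin{theorem}\label{th:main}{\sc(Unknown sufficient statistic)}
Suppose Assumptions \ref{as:samp} and \ref{as:unc} hold, and some smooth exponential family with a statistic $S$ of order $r$ fits.
\begin{enumerate}
\item[(i)] If $n\ge2r+2$, then $W_i\indep(Y_i(0),Y_i(1))\mid X_i,\os$.
\item[(ii)] Suppose a smooth exponential family with a statistic $S'$ of order $r'$ also fits, and $S$ and $S'$ are minimal. If $n\ge r+r'+1$, then $S'$ is an invertible affine transformation of $S$.
\item[(iii)] If $S$ is minimal and $r+1\le m\le n/2$, the space (\ref{eq:space}) with $\mathcal{K}$ unrestricted satisfies $\spn(1,S)\subseteq\cs\subseteq\spn(1,W,S)$.
\end{enumerate}
\end{theorem}

Part (i) does not assume that the fitted family is the true one. It assumes nothing about the true $P_l$, not even that they have densities. Part (ii) shows that $S$ is identified, and part (iii) gives a formula for it, up to the inclusion of $W$.

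\begin{corollary}\label{cor:id}
Under Assumptions \ref{as:samp} and \ref{as:unc}, the score $\os$ and the effect $\tau_{\mathbb{A}}$ for $T=\os$ are identified, with $S$ unknown, in each of two cases:
\begin{enumerate}
\item[(a)] some smooth exponential family with a minimal $S$ of order at most $(n-2)/2$ fits;
\item[(b)] the population is known to be a smooth exponential family with a minimal $S$ of order at most $(n-1)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}(ii), the design determines $S$ up to an affine transformation. Condition (\ref{eq:unc}) holds by Theorem~\ref{th:main}(i) in case (a), and by Theorem~\ref{th:score} in case (b). Hence $\tau_{\mathbb{A}}$ is the average over $\mathbb{A}$ of $\E[Y_1\mid W_1=1,X_1,\os]-\E[Y_1\mid W_1=0,X_1,\os]$.
\end{proof}

The group sizes cannot be reduced, even if the outcomes are used.

\begin{theorem}\label{th:sharp}{\sc(Sharpness)}
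Let $r\ge1$, $n\in\{2r,2r+1\}$ and $r+1\le k\le n$. There are two populations with $\mathbb{X}=(0,1)$ and bounded outcomes, both satisfying Assumptions \ref{as:samp}--\ref{as:supp}, such that:
\begin{enumerate}
\item[(i)] the law of $(Z_i,Y_i)_{i=1}^n$ is the same in both;
\item[(ii)] both are smooth exponential families, the first with a statistic $S$ of order at most $r$, and the second with a statistic of order at most $n-r$;
\item[(iii)] for $T=\sum_{j=1}^kS(Z_j)$, the set $\mathbb{A}$ has positive probability, and $\tau_{\mathbb{A}}$ is positive in one population and negative in the other.
\end{enumerate}
\end{theorem}

The score $T$ is valid in the first population, so (i) and (iii) show that it is invalid in the second. Taking $k=n=2r+1$ shows that Theorem~\ref{th:main}(i) is sharp. Taking $k=n=2r$ shows that Theorem~\ref{th:main}(ii) is sharp for $r'=r$. Taking $k=r+1$ and $n=2r+1$ shows that the condition $2m\le n$ in Proposition~\ref{prop:iff} is needed: for $m\ge2$, the law of $2m-1$ units does not determine whether (b) holds.

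\subsection{Discussion}

The number $2r+2$ has a simple source. The sum of $S$ over $r$ units can move in every direction in which $x$ can move $S$. These units can therefore offset a small change in one more unit. This is enough for sufficiency in blocks of $r+1$ units to force the form (\ref{eq:exp}). A second block of $r+1$ units makes that sufficiency observable. Once the form is established, it applies to all $n$ units.

The results have limits. Assumption~\ref{as:unc} must still be defended on substantive grounds. The thresholds are sharp over all families of a given order, and a particular family may need fewer units. Finally, as in \citet{ai}, we identify the effect on the overlap set rather than in the whole population.

\subsection{Estimation and Inference}

Suppose we have a finite list of candidates $S^1,\dots,S^J$, in order of preference. Each is continuously differentiable in $x$, has $W$ as a component, and has order at most $m-1$, where $2m\le n$. Let $U=Z_{1:m}$ and $U'=Z_{m+1:2m}$, and let $T^j$ and $T^{j\prime}$ be the sums of $S^j$ over these two blocks.

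Let $\Phi$ be the feature map of a Gaussian kernel on $\cz^m$. It takes values in the unit ball of a separable Hilbert space, and the mean of $\Phi$ determines a distribution \citep{sri}. Put $\mu_j(t)=\E[\Phi(U)\mid T^j=t]$. Estimate it on half of the groups by a function $\hat\mu_j$ with values in the unit ball. Let $\hat D_j$ be the average, over the other half, of
\[
\bigl\langle\Phi(U)-\hat\mu_j(T^j),\ \Phi(U')-\hat\mu_j(T^{j\prime})\bigr\rangle .
\]
We accept candidate $j$ if $\hat D_j\le a_M$, and select the first accepted candidate.

\begin{assumption}\label{as:rate}{\sc(First stage)}
As $M\to\infty$, $a_M\to0$ and $\sqrt M a_M\to\infty$. For each $j$, $\|\hat\mu_j-\mu_j\|_2^2=o_p(a_M)$, where the norm is that of $L^2$ under the law of $T^j$.
\end{assumption}

\begin{theorem}\label{th:sel}{\sc(Selection)}
Suppose Assumptions \ref{as:samp}--\ref{as:rate} hold, $\mathbb{X}\subseteq\mathbb{R}^p$ is open and connected, and $\nu$ has a positive Lebesgue density on $\cz$. With probability tending to one, the accepted candidates are exactly those for which (\ref{eq:exp}) holds in almost every group.
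\end{theorem}

If some candidate is correct, the generalized Mundlak estimator based on the selected score thus equals, with probability tending to one, the estimator based on the first correct candidate. It inherits the limit distribution and confidence intervals of \citet[Theorems 2 and 3]{ai} whenever their conditions hold for that candidate. If no candidate is correct, all are rejected with probability tending to one. These statements are for a fixed population. We do not claim uniform validity after selection, nor a rate for estimating $S$ outside a finite list.

\section{Extensions}

\subsection{Categorical Covariates}

Proposition~\ref{prop:iff} and Theorem~\ref{th:score} allow any covariates. For Mundlak's specification, they reduce the model to a single observable restriction. Let $X_i$ consist of categorical variables, coded as dummies, and possibly a continuous block that ranges over a connected open set.

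\begin{prop}\label{prop:four}{\sc(Four units)}
Suppose Assumptions \ref{as:samp} and \ref{as:supp} hold, $n\ge4$, and $\nu$ has a positive density on the product of the ranges of $W$, of each categorical variable and of the continuous block. Then (\ref{eq:exp}) holds with $S=(W,X)$ in almost every group if and only if
\[
(Z_1,Z_2)\ \indep\ (Z_3,Z_4)\ \big|\ W_1+W_2,\ X_1+X_2 .
\]
\end{prop}

Section~\ref{sec:ex} shows that no restriction on three units can do the same.

\subsection{General Treatments}

The proofs of Proposition~\ref{prop:iff} and Theorem~\ref{th:score} do not use the fact that $W_i$ is binary. Both results hold for multivalued and continuous treatments, with the pair of potential outcomes replaced by any finite collection of them.

\section{Conclusion}

The exponential family assumption behind the generalized Mundlak estimator restricts distributions that cannot be estimated one group at a time. We have shown that it can nevertheless be checked, and its statistic recovered, in groups of fixed size. For a statistic of order $r$, identification takes $2r+1$ units and verification takes $2r+2$. In smaller groups some prior knowledge is in general unavoidable.

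\appendix

\section{Identification results}\label{app:id}

\subsection{Observable balance}

\begin{lemma}\label{lem:double}
Suppose Assumption~\ref{as:samp} holds and $2m\le n$. Let $U=Z_{1:m}$ and $U'=Z_{m+1:2m}$, and let $V$ and $C$ be functions of $U$. Then $V\indep L\mid C$ if and only if $V\indep U'\mid C$.
\end{lemma}

\begin{proof}
Let $\phi$ be bounded. Since $U\indep U'\mid L$, we have $\E[\phi(V)\mid C,L,U']=\E[\phi(V)\mid C,L]$. If $V\indep L\mid C$, this equals $\E[\phi(V)\mid C]$, so $V\indep U'\mid C$.

Conversely, for bounded $\chi$ put $\gamma(U)=\{\phi(V)-\E[\phi(V)\mid C]\}\chi(C)$. If $V\indep U'\mid C$, then $\E[\gamma(U)\mid U']=0$. The two blocks are independent and identically distributed given $L$, so
\[
0=\E[\gamma(U)\gamma(U')]=\E\bigl[\,\E[\gamma(U)\mid L]^2\,\bigr].
\]
Thus $\E[\gamma(U)\beta(L)]=0$ for all bounded $\phi,\chi,\beta$. This says that $V\indep L\mid C$.
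\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iff}]
Assumptions \ref{as:samp} and \ref{as:unc} give $(Y_1(0),Y_1(1))\indep Z_{1:m}\mid X_1,L$. Hence the law of $W_1$ given $(X_1,T,L,Y_1(0),Y_1(1))$ equals its law given $(X_1,T,L)$. Under (b) this depends only on $(X_1,T)$, which proves (a). For the converse, apply (a) to $Y_i(0)=Y_i(1)=\mathbf{1}\{L\in F\}$ for each measurable $F$. Finally, Lemma~\ref{lem:double} with $V=W_1$ and $C=(X_1,T)$ shows that (b) and (c) are equivalent.
\end{proof}

We call $T$ \emph{sufficient} if $Z_{1:n}\indep L\mid T$. A sufficient statistic satisfies (b) for every unit, and any statistic that determines a sufficient one is itself sufficient.

\begin{proof}[Proof of Theorem~\ref{th:score}]
By the definition of $B$ we have $U\indep U'\mid B$. Lemma~\ref{lem:double} gives $U\indep L\mid B$. With respect to the marginal law of $L$, the law of $L$ given $U=u=(z_1,\dots,z_m)$ has density
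\[
\pi(u,l)=\prod_{j=1}^mf_l(z_j)\Big/\,\E\Bigl[\prod_{j=1}^mf_L(z_j)\Bigr].
\]
This law equals that of $L$ given $B$. So $\pi(u,l)=\tilde\pi(B(u),l)$ for a measurable $\tilde\pi$ and almost all $(u,l)$ under the product of the marginals. By Fubini's theorem, there is a set $\mathcal{L}_0$ of probability one such that for each $l\in\mathcal{L}_0$ the equality holds for almost all $u$. Taking ratios,
\begin{equation}\label{eq:llr}
\log(f_l/f_{l'})\in\cs\qquad\text{for all }l,l'\in\mathcal{L}_0 .
\end{equation}

Every $s\in\cs$ is a linear combination of components of $S^*$, or an almost sure limit of such components. Hence $\sum_{j\le n}s(Z_j)$ is almost surely a function of $\os^*$. Fix $l_0\in\mathcal{L}_0$. By (\ref{eq:llr}), $dP_l^n/dP_{l_0}^n$ is a function of $\os^*$ for each $l\in\mathcal{L}_0$. The law of $Z_{1:n}$ given $\os^*$ is therefore the same for all these $l$. So $\os^*$ is sufficient, and Proposition~\ref{prop:iff} applies.
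\end{proof}

\subsection{A functional equation}

In the next lemma $\cz$ is a finite disjoint union of \emph{cells}, each a connected open subset of $\mathbb{R}^p$, and $c(z)$ is the cell containing $z$. In the definition of order, ``a function of $w$ alone'' becomes ``constant on cells.'' For Theorem~\ref{th:main} the cells are $\{0\}\times\mathbb{X}$ and $\{1\}\times\mathbb{X}$. Null sets refer to Lebesgue measure.

\begin{lemma}\label{lem:fe}
Let $S$ be continuously differentiable and of order $r$, and let $m\ge r+1$. Suppose $s:\cz\to\mathbb{R}$ is measurable and, for some function $\psi$,
\[
\sum_{j=1}^ms(z_j)=\psi\Bigl(c(z_1),\dots,c(z_m),\sum_{j=1}^mS(z_j)\Bigr)
\]
outside a null set. Then $s$ is almost everywhere a linear combination of cell indicators and components of $S$.
\end{lemma}

\begin{proof}
Replace $S$ by a maximal subvector $R\in\mathbb{R}^d$ whose components are linearly independent modulo cell indicators. If $d=0$, fixing $z_2,\dots,z_m$ shows that $s$ is almost everywhere constant on each cell. So let $d\ge1$.

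Since $m-1\ge r$, the map $(z_2,\dots,z_m)\mapsto\sum_{j\ge2}R(z_j)$ has rank $d$ at some point. Near that point choose $C^1$ coordinates $(u,y)$ on a product set, where $u$ is the value of the sum and ranges over a ball $O$. By Fubini's theorem we can fix $y$ so that $\phi(u)=\sum_{j\ge2}s(z_j(u,y))$ is measurable and
\[
s(z)+\phi(u)=\psi_{c(z)}\bigl(R(z)+u\bigr)\qquad\text{for almost all }(z,u)\in\cz\times O,
\]
for suitable functions $\psi_c$. Call $z$ good if this holds for almost all $u$. Almost every $z$ is good. For good $z,z'$ in the same cell, and $v=R(z')-R(z)$, we get
\begin{equation}\label{eq:incr}
s(z')-s(z)=\phi(u+v)-\phi(u)\qquad\text{for almost all }u\in O\cap(O-v).
\end{equation}

Let $O'$ be the concentric ball of half the radius. As $v\to0$, $\phi(\cdot+v)\to\phi$ in measure on $O'$. So the left side of (\ref{eq:incr}) tends to zero with $v$, uniformly over good pairs. Good points are dense, and hence $s$ agrees on them with a continuous function. Replace $s$ by that function and repeat the construction. Now $\phi$ is continuous, and (\ref{eq:incr}) holds for all $u\in O'$ and all $z,z'$ in the same cell with $v$ small.

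Integrate (\ref{eq:incr}) against a smooth probability density $\beta$ with compact support in $O'$. This gives
\[
s(z')-s(z)=H\bigl(R(z')-R(z)\bigr)-H(0),\qquad H(v)=\int\phi(u+v)\beta(u)\,du .
\]
The function $H$ is smooth near zero and does not depend on the cell. Differentiating at $z'=z$ shows that $s-\nabla H(0)^\top R$ has zero gradient everywhere. It is therefore constant on cells.
\end{proof}

\subsection{Unknown sufficient statistic}

We use two standard facts.
\begin{enumerate}
\item[(F1)] Two measures on $\mathbb{R}^d$ whose Laplace transforms are finite and equal almost everywhere on a ball are equal, and are finite on compact sets.
\item[(F2)] A $C^1$ submersion $\sigma$ from an open set to $\mathbb{R}^d$ maps absolutely continuous measures to absolutely continuous measures. A property that holds at $\sigma(z)$ for almost all $z$ holds at almost all points of some ball.
\end{enumerate}

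Given a smooth exponential family, choose a subvector $R\in\mathbb{R}^d$ of $S$ such that $(1,w,R)$ is a basis of $\spn(1,w,S)$. The densities then take the form
\begin{equation}\label{eq:normal}
h(z)\exp\{a+bw+\theta^\top R(z)\},
\end{equation}
where $(a,b,\theta)$ depends on the group. If $w\notin\spn(1,S)$, then $b=0$. If $S$ is minimal, $\theta$ is not concentrated on an affine hyperplane. If $r\ge1$, the definition of order gives a nonempty open set $N\subseteq\cz^r$, with a fixed sequence of treatments, on which $\sum_jR(z_j)$ is a submersion. Let $k_0$ be the number of treated units in that sequence, and put $k_0=0$ if $r=0$.

\begin{lemma}\label{lem:w}
Consider two mixtures of $n$-fold products of densities (\ref{eq:normal}), with the same $h$ and $R$ and with finite mixing measures. Suppose $b=0$ in the first. Suppose also that the mixtures agree on $\{\sum_jw_j=k\}$ for three consecutive values of $k$ in $[k_0,k_0+n-r]$. Then $b=0$ almost everywhere in the second, and the two mixtures are equal.
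\end{lemma}

\begin{proof}
For a mixing measure $G$ define $\rho_k(F)=\int e^{na+kb}\mathbf{1}\{\theta\in F\}\,dG$. On $\{\sum_jw_j=k\}$ the density of the mixture is $\prod_jh(z_j)$ times the Laplace transform of $\rho_k$ at $\sum_jR(z_j)$. In the first mixture $\rho_k=\rho$ does not depend on $k$.

Each $k$ in the stated range is attained with the first $r$ units in $N$. By (F1) and (F2), the second mixture has $\rho_k=\rho_{k+1}=\rho_{k+2}=\rho$ for some $k$. (If $r=0$, these measures are numbers and the equality is immediate.) For compact $F$,
\[
\int e^{na+kb}(e^b-1)^2\,\mathbf{1}\{\theta\in F\}\,dG=\rho_{k+2}(F)-2\rho_{k+1}(F)+\rho_k(F)=0 .
\]
Hence $b=0$ almost everywhere, and then $\rho_k=\rho$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Write $P_l$ and $\E$ for the true population, and $\tilde P_l$ and $\tilde\E$ for the fitted family.

If $r=0$, then $S$ is a function of $w$. Applying Lemma~\ref{lem:double} to each population gives $Z_1\indep L\mid S(Z_1)$ in the true one. So either $P_l$ is the same for almost all $l$, or $S$ is equivalent to $w$ and the law of $X$ given $W$ is the same for almost all $l$. In both cases $\os$ is sufficient.

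From now on let $r\ge1$ and $m=r+1$. Call a true group \emph{mixed} if $0<P_l(W=1)<1$. Steps 1--3 show that almost every mixed group has a density of the form (\ref{eq:normal}).

\medskip\noindent\emph{Step 1: $P_l^r(N)>0$ for almost every mixed group.}
Let $F=\{l:P_l^r(N)=0\}$, and define the measure $\mu=\E[\mathbf{1}_F(L)P_L^r]$ on $\cz^r$. For bounded $\gamma$, write $P^r\gamma=\int\gamma\,dP^r$. Then
\[
\Bigl(\int\gamma\,d\mu\Bigr)^2\le\E[(P_L^r\gamma)^2]=\E[\gamma(Z_{1:r})\gamma(Z_{r+1:2r})]=\tilde\E[(\tilde P_L^r\gamma)^2].
\]
So $\tilde P_L^r\gamma\mapsto\int\gamma\,d\mu$ is a well-defined bounded linear functional on a subspace of $L^2$ of the fitted population. By the Riesz representation theorem, there is a square integrable $\zeta$ with $\mu=\tilde\E[\zeta(L)\tilde P_L^r]$. On $\{\sum_jw_j=k_0\}$, the density of $\mu$ is therefore
\[
\prod_{j=1}^rh(z_j)\ \tilde\E\Bigl[\zeta\exp\Bigl\{ra+k_0b+\theta^\top\sum_{j=1}^rR(z_j)\Bigr\}\Bigr].
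\]
The expectation converges absolutely almost everywhere, because $\tilde\E|\zeta|<\infty$.

This density vanishes almost everywhere on $N$. By (F1) and (F2), the two measures $\tilde\E[\zeta^{\pm}e^{ra+k_0b}\mathbf{1}\{\theta\in\cdot\}]$ are equal. Hence $\mu$ vanishes on all of $\{\sum_jw_j=k_0\}$. Every mixed group gives this set positive probability, so almost no mixed group lies in $F$.

\medskip\noindent\emph{Step 2: almost every mixed group has a density.}
Let $T=\sum_{j\le m}(W_j,R(Z_j))$. In the fitted family $Z_{1:m}\indep L\mid T$. Since $2m\le n$, Lemma~\ref{lem:double} shows that this is a property of the design. It therefore holds in the true population too. Let $Q$ be the observed law of $Z_{1:m}$, and $\kappa(\cdot\mid t)$ its conditional law given $T=t$. Let $P_l^T$ be the law of $T$ under $P_l^m$. Then, for almost all $l$,
\begin{equation}\label{eq:disint}
P_l^m=\int\kappa(\cdot\mid t)\,P_l^T(dt).
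\end{equation}

By (F2), the law of $(Z_1,T)$ under $Q$, restricted to $\{Z_{2:m}\in N\}$, has a density with respect to a product of Lebesgue and counting measures. So $\kappa(Z_1\in\cdot\,,Z_{2:m}\in N\mid t)$ is absolutely continuous for all $t$ outside a fixed set of observed probability zero. That set is $P_l^T$-null for almost all $l$. By (\ref{eq:disint}), the measure $P_l(\cdot)P_l^r(N)$ is absolutely continuous.

By Step 1, almost every mixed group therefore has a density, which we write as $hf$. Then $P_l^m\ll Q$, and (\ref{eq:disint}) shows that $dP_l^m/dQ$ is a function of $T$. The density of $Q$ is $\prod_jh(z_j)$ times a function of $T$. Hence, for a measurable $\psi$,
\begin{equation}\label{eq:mult}
\prod_{j=1}^mf(z_j)=\psi\Bigl(\sum_{j=1}^mw_j,\sum_{j=1}^mR(z_j)\Bigr)\qquad\text{almost everywhere.}
\end{equation}

\medskip\noindent\emph{Step 3: $f$ is positive and has the exponential form.}
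By Step 1, the set of $z_{2:m}\in N$ with $\prod_{j\ge2}f(z_j)>0$ has positive measure. By (F2), Lebesgue measure on this set is mapped by $\sum_{j\ge2}R(z_j)$ to a measure equivalent to Lebesgue measure on some set $D$ of positive measure. Fix $w$. By (\ref{eq:mult}), for almost every $x$,
\[
\mathbf{1}\{f(w,x)>0\}=\mathbf{1}\{\psi(w+k_0,\,R(w,x)+u)>0\}\qquad\text{for almost all }u\in D .
\]
There is a $\delta>0$ such that $D\cap(D-v)$ has positive measure whenever $|v|<\delta$. So the left side takes the same value at any two such points $x,x'$ with $|R(w,x')-R(w,x)|<\delta$. These points are dense, $R$ is continuous and $\mathbb{X}$ is connected. The indicator is therefore almost everywhere constant, and it equals one because the group is mixed.

Now Lemma~\ref{lem:fe} applies to $\log f$ and gives (\ref{eq:normal}). The coefficients are measurable in $l$, because they determine $P_l$ through an injective Borel map.

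\medskip\noindent\emph{Step 4: conclusion.}
Suppose $w\in\spn(1,S)$. Then $\os$ is equivalent to $(\overline W,\overline R)$. By Step 3, $\pr(W_i=1\mid X_i,\os,L)$ is the same function of $(X_i,\os)$ in almost all mixed groups. This function equals $\overline W$ when $\overline W\in\{0,1\}$. In the other groups $W_i=\overline W\in\{0,1\}$, so the same function applies there. This is condition (b) of Proposition~\ref{prop:iff}.

Suppose $w\notin\spn(1,S)$, so that $b=0$ in the fitted family. The interval $[k_0,k_0+n-r]$ contains at least four integers. It does not contain both $0$ and $n$, since $r\ge1$. It thus contains three consecutive values of $k$ strictly between $0$ and $n$, and only mixed groups contribute to these. By Lemma~\ref{lem:w}, $b=0$ in almost all mixed groups, and these groups account for the whole design. So almost all groups are mixed, and $\os$ is sufficient. In both cases Proposition~\ref{prop:iff} gives the result.
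\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
We first show that the components of $R$ lie in $\spn(1,w,S')$. There is nothing to prove if $r=0$. Otherwise let $U$ consist of the first $r'+1$ units and $U'$ of the next $r$. Outside a null set of values of $U$, the law of $U'$ given $U$ has two descriptions.

By the second family, it depends only on the sum of $S'$ over $U$. By the first, if $U$ has $k$ treated units and the sum of $R$ over $U$ is $v$, its density on $N$ is proportional to
\[
\prod_{j=1}^rh(z_j)\ \E\Bigl[\exp\Bigl\{(r+r'+1)a+(k+k_0)b+\theta^\top v+\theta^\top\sum_{j=1}^rR(z_j)\Bigr\}\Bigr],
\]
where the expectation is over the first family.

Take two such values of $U$ with the same $k$ and the same sum of $S'$, and let $v$ and $\tilde v$ be their sums of $R$. The two displayed densities are proportional. By (F1) and (F2), $\theta^\top(v-\tilde v)$ is almost surely constant, and minimality gives $v=\tilde v$. So each component of $R$ satisfies the hypothesis of Lemma~\ref{lem:fe} for $S'$, with $m=r'+1$. This proves the claim. By symmetry, $\spn(1,w,S)=\spn(1,w,S')$, and so $r=r'$.

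If $w$ lies in both $\spn(1,S)$ and $\spn(1,S')$, these spaces are equal and we are done. Otherwise suppose, without loss of generality, that $w\notin\spn(1,S)$. Let $h'$ be the carrier of the second family. Comparing the two densities of $Z_{1:n}$ shows that $\sum_j\log(h'/h)(z_j)$ is almost everywhere a function of $\sum_j(w_j,R(z_j))$. By Lemma~\ref{lem:fe}, $\log(h'/h)\in\spn(1,w,R)$.

Both families thus have the form (\ref{eq:normal}) with the same $h$ and $R$. Since $n\ge\max(2,2r+1)\ge r+2$, Lemma~\ref{lem:w} gives $b=0$ in the second. Its log-likelihood ratios then lie in $\spn(1,S)$. By minimality, $\spn(1,S')\subseteq\spn(1,S)$. In particular $w\notin\spn(1,S')$, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
The space $\cs$ depends only on the design, so we may compute it in the fitted family. There $B$ is a function of $\sum_{j\le m}S(Z_j)$, and Lemma~\ref{lem:fe} gives the second inclusion. The first follows from (\ref{eq:llr}) and minimality.
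\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Necessity follows from the factorization theorem and Lemma~\ref{lem:double}. For the converse take $m=2$. The restriction makes $B$ a function of $S(Z_1)+S(Z_2)$. By (\ref{eq:llr}) it is enough to show that every $s\in\cs$ lies in $\spn(1,W,X)$.

Let $c$ collect the treatment and the categorical variables, and let $\tilde x$ be the continuous block. Lemma~\ref{lem:fe}, with one cell for each value of $c$ and $r=1$, gives $s=\theta^\top\tilde x+\alpha(c)$. Without a continuous block this is trivial. Exchanging one coordinate of $c$ between the two units preserves null sets and leaves $S(z_1)+S(z_2)$ unchanged. It therefore leaves $\alpha(c_1)+\alpha(c_2)$ unchanged. So the increments of $\alpha$ in one coordinate do not depend on the others, and $\alpha$ is additive.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
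\emph{Labels.} Let $t_0<\dots<t_{n+1}$ be equally spaced in $[-1,1]$. Let $G_1$ and $G_2$ put mass $2^{-n}\binom{n+1}{j}$ on $t_j$ for odd and even $j$, respectively. These are probability measures with $r+1$ and $n-r+1$ atoms. Integration against $G_2-G_1$ is a multiple of the difference operator of order $n+1$. It annihilates polynomials of degree at most $n$. It is nonzero on any function whose derivative of order $n+1$ has no zero in $[-1,1]$.

\medskip\noindent\emph{An identity at the atoms of $G_1$.} Let $q$ be the monic polynomial whose roots are the $r+1$ atoms of $G_1$. Choose $1>u_1>\dots>u_{r+1}>0$. For small $\varepsilon\ne0$,
\[
\prod_{j=1}^{r+1}(1+tu_j)+\varepsilon q(t)=\lambda\prod_{j=1}^{r+1}(1+tu_j'),
\]
with $\lambda>0$ and $u_j'\in(0,1)$ close to $u_j$, because the roots of the first product are real and simple. We have $u_1'\ne u_1$, since $q(-1/u_1)\ne0$. Exchanging the two lists if necessary, we may assume that $u_1$ exceeds all the other numbers. For some constant $\lambda>0$,
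\begin{equation}\label{eq:rel}
\prod_{j=1}^{r+1}(1+tu_j)=\lambda\prod_{j=1}^{r+1}(1+tu_j')\qquad\text{at every atom $t$ of }G_1 .
\end{equation}

\medskip\noindent\emph{The populations.} Choose disjoint nondegenerate closed intervals $C_j,C_j'\subset\cz$, $j\le r+1$, as follows. For an interval $I\subset(0,1)$, let $C_1=\{1\}\times I$ and $C_1'=\{0\}\times I$. Let $C_2'$ lie in $\{w=1\}$, and all the remaining intervals in $\{w=0\}$. Let $u:\cz\to[-1/2,u_1]$ be smooth, equal to $u_j$ on $C_j$ and to $u_j'$ on $C_j'$, and negative somewhere. Let $h$ be a positive probability density with $\int uh=0$.

In population $1$ or $2$, draw the label $t$ from $G_1$ or $G_2$. Given $t$, let $Z_i$ have density $h(1+tu)$. Let $Y_i(0)=y_0$, a constant chosen below. Given $(t,Z_i)$, let $Y_i(1)$ be binary with mean
\[
\frac{(1-u_1)\,\mathbf{1}\{X_i\in I\}}{1+tu_1}\in[0,1].
\]
Assumptions \ref{as:samp}--\ref{as:supp} hold. Since $u=u_1$ on $C_1$, the density of $(Z_i,Y_i)$ is affine in $t$. The density of $n$ units is then a polynomial in $t$ of degree at most $n$, which proves (i).

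Let $S$ consist of $w$ and the $r$ functions $\log\{(1+tu)/(1+t_1u)\}$, one for each atom $t\ne t_1$ of $G_1$. The first population is a smooth exponential family with this statistic. The same construction for the second uses $n-r$ functions. This proves (ii).

\medskip\noindent\emph{Overlap.} Consider the subsets of $\cz^k$
\[
C=C_1\times\dots\times C_{r+1}\times C_2^{\,k-r-1},\qquad C'=C_1'\times\dots\times C_{r+1}'\times C_2^{\,k-r-1}.
\]
Each has exactly one treated unit. By (\ref{eq:rel}), $T$ takes one and the same value on $C\cup C'$. Unit 1 is treated on $C$ and untreated on $C'$. Given $X_1=x\in I$, both sets have positive probability. Hence $A=\mathbf{1}\{(X_1,T)\in\mathbb{A}\}$ equals one almost everywhere on $C'$. By (i), $A$ is the same function of $Z_{1:k}$ in both populations.

\medskip\noindent\emph{The effects.} By (i), $\E[AW_1Y_1(1)]$ is the same in both populations. For the untreated part, divide the polynomial $\prod_{j\le k}(1+tu(z_j))$ by $1+tu_1$. The quotient has degree below $n$, and the remainder is the value of the polynomial at $t=-1/u_1$. Therefore
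\[
\E_2[AY_1(1)]-\E_1[AY_1(1)]=(1-u_1)\,\Delta\int A\,\mathbf{1}\{z_1\in C_1'\}\prod_{j=1}^kh(z_j)\Bigl(1-\frac{u(z_j)}{u_1}\Bigr)dz,
\]
where $\Delta=\int(1+tu_1)^{-1}\,d(G_2-G_1)\ne0$. The integrand is nonnegative, and it is positive almost everywhere on $C'$. So $\E[Y_1(1)\mid A=1]$ differs between the populations. Choosing $y_0$ strictly between its two values proves (iii).
\end{proof}

\section{Inference results}\label{app:inf}

\begin{proof}[Proof of Theorem~\ref{th:sel}]
Define $D_j=\E\bigl\|\E[\Phi(U)-\mu_j(T^j)\mid L]\bigr\|^2$. Let $\kappa_j$ be the observed conditional law of $U$ given $T^j$. The inner expectation is the difference between the means of $\Phi$ under $P_L^m$ and under $\int\kappa_j(\cdot\mid t)\,P_L^{T^j}(dt)$. So $D_j=0$ if and only if these two laws coincide almost surely, that is, if and only if $U\indep L\mid T^j$.

This independence follows from (\ref{eq:exp}) for $S^j$ by the factorization theorem. Conversely, by Lemma~\ref{lem:double} it makes $B$ a function of $T^j$. Lemma~\ref{lem:fe} then gives $\cs\subseteq\spn(1,S^j)$, and (\ref{eq:llr}) gives (\ref{eq:exp}). Thus $D_j=0$ exactly for the correct candidates.

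Condition on the first half of the sample. The terms of $\hat D_j$ are independent and bounded by $4$ in absolute value. Since $U$ and $U'$ are independent and identically distributed given $L$, their mean is
\[
\tilde D_j=\E\bigl\|\E[\Phi(U)-\hat\mu_j(T^j)\mid L]\bigr\|^2 .
\]
Hence $\hat D_j=\tilde D_j+O_p(M^{-1/2})$. The triangle and Jensen inequalities give $|\tilde D_j^{1/2}-D_j^{1/2}|\le\|\hat\mu_j-\mu_j\|_2$. If $D_j=0$, Assumption~\ref{as:rate} gives $\hat D_j=o_p(a_M)$. If $D_j>0$, then $\hat D_j\to D_j$ in probability, while $a_M\to0$. The result follows because the list is finite.
\end{proof}

\end{document}
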